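\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Mn}{\mathcal M^n}
\newcommand{\Mnpos}{\mathcal M^n_{>0}}
\newcommand{\one}{\mathbf J}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Axiomatizing the Aggregate Likelihood Ratio: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the axiomatization of the aggregate
likelihood ratio due to Imamura, Otani, Sugano, and Yokote. Their proof first
classifies a larger family of indices and then eliminates the unwanted ones.
I evaluate the index directly. One numerical example shows that it vanishes
on markets without same-type pairs, and splitting a market into its diagonal
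cells and the remainder then yields the formula. The argument also shows that
one of the six axioms is redundant. Finally, I prove their three
monotonicity-based axiomatizations, including the weighted one, by a single
argument.
\end{abstract}

\section{Introduction}

How strongly do people sort into couples of the same type? A common answer
divides the number of same-type couples by the number that random matching
would produce. This quotient is the \emph{aggregate likelihood ratio} (ALR).
Since rival measures can rank the same two markets differently, it is useful
to know which principles single out ALR, and why. The principles are supplied
by Theorem~1 of \citet{imamura2025}: six axioms characterize ALR up to a
positive factor, for any number of types. This note makes two contributions
to explaining why.

First, and mainly, I give a direct proof of that theorem in full
(Theorem~\ref{thm:main}). The idea is that the random-matching benchmark is
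not additive. Markets without same-type pairs all sit at the bottom of the
ranking, so they share one index value. On these markets, the decomposability
axiom says that this value times the benchmark is additive, and so the value
must be zero. Every positive matching matrix is the sum of one such market and
$n$ one-type markets, and the formula follows.

Second, I obtain Theorems~2, 3, and~4 of \citet{imamura2025} from one
statement (Theorem~\ref{thm:weighted}). The gain here is more modest. I keep
their reduction to a function of one variable and finish with a maximum
principle, in place of solving a functional equation locally and joining the
solutions.

Both proofs are self-contained. They occupy Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} offers a closing comment.

\subsection*{Related literature}

Empirical uses of ALR include \citet{greenwood2014} and \citet{eika2019}, and
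its similarity-weighted version is due to \citet{choi2025}. The axiomatic
framework and both decomposability axioms come from \citet{chiappori2025}, who
state a characterization for two types. \citet{imamura2025} refute that
statement and repair it by adding Full Heterogamy and Continuity. Theirs is
the closest work, and it contains the only earlier proof of the repaired
theorem that I know of.

I take two devices from that proof: multiplying the index by the benchmark,
and approximating a matrix by positive ones. Splitting a matrix into single
cells is standard, and their Appendix~C does it for the normalized trace. It
cannot be done for ALR, because a single off-diagonal cell lies outside the
domain. What I add is to keep the off-diagonal cells together and to find
their contribution from the non-additivity of the benchmark. In
Section~\ref{subsec:weighted}, the normalization and the use of a midpoint
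identity are again theirs, while the maximum-principle argument is a classical
one associated with \citet{schwarz1890}.

\section{Axiomatization of the aggregate likelihood ratio by direct arguments}
\label{sec:proofs}

Section~\ref{subsec:setting} recalls the model of \citet{imamura2025}.
Section~\ref{subsec:main} proves the main theorem.
Section~\ref{subsec:weighted}, on which the main theorem does not depend,
treats the monotonicity-based characterizations.

\subsection{Matching matrices and axioms}
\label{subsec:setting}

There are $n\geq2$ types on each side of the market. A \emph{matching matrix}
is a nonzero $n\times n$ matrix $M=(m_{ij})$ whose entry $m_{ij}\geq0$ records
the mass of couples with a man of type $i$ and a woman of type $j$. Denote its
row sums by $x_i(M)$, its column sums by $y_i(M)$, and its total mass by
$|M|$. The same-type mass and its random-matching benchmark are
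\[
\sigma(M):=\sum_i m_{ii},
\qquad
\rho(M):=\frac{1}{|M|}\sum_i x_i(M)\,y_i(M).
\]
The domain $\Mn$ consists of the matching matrices with $\rho(M)>0$. An
\emph{index} is a map $I:\Mn\to\R_{\geq0}$, and the \textbf{aggregate
likelihood ratio} is the index $\sigma/\rho$.

Membership in $\Mn$ means that $x_i(M)y_i(M)>0$ for some $i$, so $\Mn$ is
closed under addition. It contains the set $\Mnpos$ of \emph{positive}
matrices, those with every entry positive. Let $E^{ij}$ have a one in cell
$(i,j)$ and zeros elsewhere, and put
\[
\one:=\sum_{i,j}E^{ij},
\qquad
D^{pq}:=E^{pp}+E^{qq}-E^{pq}-E^{qp}\quad(p\neq q).
\]
Adding $\eps D^{pq}$ to a matrix changes no row or column sum, so it leaves
$\rho$ unchanged, and it adds $2\eps$ to $\sigma$.

The six axioms are these.
\begin{itemize}
\item \textbf{Scale Invariance.} $I(\lambda M)=I(M)$ whenever $M\in\Mn$ and
$\lambda>0$.

\item \textbf{Type Invariance.} Applying the same permutation to the rows and
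the columns of $M\in\Mn$ does not change $I(M)$.

\item \textbf{Marginal Monotonicity.} If $p\neq q$, $\eps\in\R$, and both $M$
and $M+\eps D^{pq}$ are positive, then $I(M+\eps D^{pq})>I(M)$ exactly when
$\eps>0$.

\item \textbf{Random Decomposability.} If $M$ and $M'$ are positive, then
\begin{equation}\label{eq:rd}
\rho(M+M')\,I(M+M')=\rho(M)\,I(M)+\rho(M')\,I(M').
\end{equation}

\item \textbf{Full Heterogamy.} If $M$ is positive, and $H$ has zero diagonal
and all other entries positive, then
\begin{equation}\label{eq:fh}
I(M)\geq I(H).
\end{equation}

\item \textbf{Continuity.} $I$ is continuous on $\Mn$.
\end{itemize}

\subsection{Axiomatization based on random decomposability}
\label{subsec:main}

\begin{theorem}[Imamura et al., 2025, Theorem~1]\label{thm:main}
The indices satisfying the six axioms above are exactly the indices
$\alpha\sigma/\rho$ with $\alpha>0$.
\end{theorem}

\begin{proof}
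Let $I=\alpha\sigma/\rho$ with $\alpha>0$. Both $\sigma$ and $\rho$ are
continuous, homogeneous of degree one, and unaffected by relabeling, which
gives Continuity and the two invariance axioms. Random Decomposability holds
because $\rho I=\alpha\sigma$ is additive, and Full Heterogamy because
$I(H)=0$. Marginal Monotonicity follows from
\begin{equation}\label{eq:increment}
I(M+\eps D^{pq})-I(M)=2\alpha\eps/\rho(M).
\end{equation}

Conversely, let $I$ satisfy the axioms. Then \eqref{eq:rd} and \eqref{eq:fh}
hold for all $M,M'\in\Mn$ and all $H\in\Mn$ with zero diagonal: apply them to
$M+t\one$, $M'+t\one$, and $H+t\sum_{i\neq j}E^{ij}$, and use Continuity as
$t\downarrow0$.

\emph{Markets without same-type pairs.} By \eqref{eq:fh}, used in both
directions, all zero-diagonal matrices in $\Mn$ have the same index value $c$.
Take
\[
A:=E^{12}+2E^{21},\qquad B:=2E^{12}+E^{21},
\]
for which $\rho(A)=\rho(B)=\frac43$ and $\rho(A+B)=3$. Equation~\eqref{eq:rd}
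reads $3c=\frac83c$. Hence $c=0$.

\emph{One-type markets.} By Scale and Type Invariance,
$\alpha:=I(tE^{ii})$ depends on neither $t>0$ nor $i$. Also,
$\rho(tE^{ii})=t$.

\emph{General markets.} Write a positive matrix as $M=H+\sum_i m_{ii}E^{ii}$,
where $H$ is its off-diagonal part. Every summand lies in $\Mn$, so repeated
use of \eqref{eq:rd} gives
\[
\rho(M)\,I(M)=\rho(H)\cdot0+\sum_i m_{ii}\,\alpha=\alpha\,\sigma(M).
\]
Thus $I=\alpha\sigma/\rho$ on $\Mnpos$, and by Continuity on $\Mn$. Marginal
Monotonicity and \eqref{eq:increment} force $\alpha>0$.
\end{proof}

For comparison, the original proof extends $\rho I$ to a function on
$\R^{n\times n}$ and verifies that the extension is well defined and linear
\citep[Proposition~1]{imamura2025}. It then shows that the $n^2$ coefficients
are nonnegative, reduces them to two by symmetry, and excludes a positive
off-diagonal coefficient through a family of matrices along which the index
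would diverge. None of these steps is needed above.

\begin{remark}
Scale Invariance can be deleted from Theorem~\ref{thm:main}. Random
Decomposability and Continuity alone gave \eqref{eq:rd} on all of $\Mn$. So
$F:=\rho I$ is additive, whence $F(\lambda M)=\lambda F(M)$ for rational
$\lambda>0$ and, by continuity, for all $\lambda>0$. Dividing by
$\rho(\lambda M)=\lambda\rho(M)$ yields $I(\lambda M)=I(M)$.
\end{remark}

\subsection{Axiomatization based on random-benchmark monotonicity}
\label{subsec:weighted}

The remaining characterizations are best handled with weights from the start.
Given a nonnegative, nonzero $n\times n$ matrix $W=(w_{ij})$, put
\[
\sigma_W(M):=\sum_{i,j}w_{ij}m_{ij},
\qquad
\rho_W(M):=\frac{1}{|M|}\sum_{i,j}w_{ij}\,x_i(M)\,y_j(M),
\]
and $\Delta_W(p,q):=w_{pp}+w_{qq}-w_{pq}-w_{qp}$. Indices are now nonnegative
functions on the set $\Mn_W$ of matching matrices with $\rho_W>0$, in which
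$\Mnpos$ is dense. The \textbf{weighted ALR} is $L:=\sigma_W/\rho_W$. Scale
Invariance and Continuity refer to the new domain, and four further axioms
appear.
\begin{itemize}
\item \textbf{Weighted Random-Benchmark Monotonicity.} $I(M)\geq I(M')$
whenever $M,M'\in\Mn_W$ satisfy $\sigma_W(M)\geq\sigma_W(M')$ and
$\rho_W(M)\leq\rho_W(M')$.

\item \textbf{Marginal Similarity Monotonicity.} If $p\neq q$, $\eps\in\R$,
and both $M$ and $M+\eps D^{pq}$ are positive, then $I(M+\eps D^{pq})-I(M)$
has the sign (positive, zero, or negative) of $\eps\Delta_W(p,q)$.

\item \textbf{Increment Invariance.} Fix any $p\neq q$ and $\eps>0$. Among
positive $M$ with $M+\eps D^{pq}$ positive, the difference
$I(M+\eps D^{pq})-I(M)$ depends only on the row and column sums of $M$.

\item \textbf{Marginal Random Decomposability.} Equation~\eqref{eq:rd}, with
$\rho_W$ in place of $\rho$, holds for positive $M,M'$ such that $M/|M|$ and
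$M'/|M'|$ have the same row and column sums.
\end{itemize}

\begin{theorem}\label{thm:weighted}
Assume that $\Delta_W(p,q)\neq0$ for some $p\neq q$. An index on $\Mn_W$ has
the form $\alpha L+\beta$, with $\alpha>0$ and $\beta\in\R$, if and only if it
satisfies Scale Invariance, Continuity, the two monotonicity axioms of this
subsection, and Increment Invariance. The same is true with Marginal Random
Decomposability in place of Increment Invariance.
\end{theorem}

\begin{proof}
Throughout we use the identity
\begin{equation}\label{eq:line}
L(M+\eps D^{pq})=L(M)+\eps\,\Delta_W(p,q)/\rho_W(M).
\end{equation}
Let $I=\alpha L+\beta$ with $\alpha>0$. Scale Invariance, Continuity, and
Weighted Random-Benchmark Monotonicity are immediate from
$L=\sigma_W/\rho_W$. Equation~\eqref{eq:line} gives Marginal Similarity
Monotonicity and Increment Invariance. For $M,M'$ as in Marginal Random
Decomposability, $\rho_W(N)/|N|$ is the same at $N=M$, $M'$, and $M+M'$. So
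$\rho_W$ is additive on this pair, and hence so is
$\rho_WI=\alpha\sigma_W+\beta\rho_W$.

Conversely, let $I$ satisfy either list of axioms. The matrix $M/\rho_W(M)$
has index $I(M)$, and its values of $\sigma_W$ and $\rho_W$ are $L(M)$ and
$1$. By Weighted Random-Benchmark Monotonicity, used in both directions, these
two values determine the index. Hence $I=f\circ L$ for some function $f$. The
set $S:=L(\Mnpos)$ is an interval, being a continuous image of a convex set.

Fix $D:=D^{pq}$ with $\Delta_W(p,q)\neq0$. For positive $M$ and small
$\eps>0$,
\[
2I(M)=I(M-\eps D)+I(M+\eps D).
\]
Under the first list, this is Increment Invariance for $M-\eps D$ and $M$.
Under the second, it is Marginal Random Decomposability for $M\pm\eps D$,
together with $I(2M)=I(M)$. By \eqref{eq:line}, $L(M+\eps D)$ is a nonconstant
affine function of $\eps$. Therefore $S$ is open, $f$ inherits continuity on
$S$ from $I$, and each $s\in S$ satisfies
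\begin{equation}\label{eq:midpoint}
2f(s)=f(s-h)+f(s+h)\qquad\text{for all sufficiently small }h>0.
\end{equation}

Given $a<b$ in $S$, subtract an affine function from $f$ to obtain $g$ with
$g(a)=g(b)=0$. If $g$ does not vanish on $[a,b]$, the largest maximizer $s$ of
$|g|$ on $[a,b]$ is interior. For small $h$, \eqref{eq:midpoint} then gives
\[
2|g(s)|\leq|g(s-h)|+|g(s+h)|<2|g(s)|,
\]
a contradiction. So $f$ is affine on every $[a,b]\subset S$, and hence on $S$.
Thus $I=\alpha L+\beta$ on $\Mnpos$, and by Continuity on $\Mn_W$. Marginal
Similarity Monotonicity and \eqref{eq:line} force $\alpha>0$.
\end{proof}

The first assertion contains Theorem~4 of \citet{imamura2025}, which assumes
in addition that every $\Delta_W(p,q)$ is nonnegative. For their Theorems~2
and~3, take $W$ to be the identity matrix in the first and second assertions,
respectively. In that case $\beta=I(E^{12}+E^{21})\geq0$, as those theorems
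state. Moreover, Marginal Similarity Monotonicity is then equivalent to
Marginal Monotonicity, because $\Delta_W(p,q)=2$ and a change with $\eps<0$ is
undone by one with $\eps>0$.

\begin{remark}
Propositions~1 and~2 of \citet{imamura2025} describe wider classes of indices,
without assuming Continuity. They are of separate interest, and this note
neither uses nor reproves them.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

This note derives the axiomatization of ALR by evaluating the index on two
kinds of markets: those with a single type and those without same-type pairs.
The proof also isolates the roles of the two axioms that \citet{imamura2025}
add. Continuity makes these markets available as components of a
decomposition. Full Heterogamy gives the second kind a common index value, and
the non-additivity of the random-matching benchmark makes that value zero.

\end{document}
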